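\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{intt}{Theorem}
\renewcommand{\theintt}{\Alph{intt}}
\newtheorem*{known}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}
\begin{center}
\Large{Loop homology of global quotient orbifolds\\ and the action on homology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a finite group $G$ act on a closed oriented manifold $M$ preserving the orientation, and let $|G|$ be invertible in the coefficients. For simply connected $M$ and a field $k$, we prove that the Batalin--Vilkovisky algebra $\HH_*(L[M/G];k)$ depends on the action only through the induced action on $H_*(M;k)$. It splits as $\HH_*(LM;k)\otimes Z(k[G])$ if and only if this induced action is trivial. For arbitrary fundamental group and over any ring, the splitting holds whenever the action lifts to a homologically trivial action on the universal cover commuting with the deck transformations. Over a field this condition is also necessary, provided that $\pi_1M$ has no nontrivial finite normal subgroup.
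\end{abstract}

\section{Introduction}
We write $LX=\Map(S^1,X)$ for the free loop space of $X$. If $M$ is a closed oriented $n$-manifold, Chas and Sullivan \cite{CS} equipped
\[
\HH_*(LM)=H_{*+n}(LM)
\]
with the loop product. Together with the operator $\Delta$ given by rotating loops, it makes $\HH_*(LM)$ a Batalin--Vilkovisky algebra (BV-algebra).

Suppose that a finite group $G$ acts on $M$ preserving the orientation, and put $L[M/G]=L(M\times_GEG)$. The theory extends to this setting.
\begin{itemize}
\item Lupercio, Uribe and Xicot\'encatl \cite{LUX} constructed a BV-algebra structure on $\HH_*(L[M/G])=H_{*+n}(L[M/G])$.
\item For simply connected $M$, \'Angel, Backelin and Uribe \cite{ABU} identified the rational ring with the Hochschild cohomology of $C^*(M;\Q)\#G$. This description involves the action of $G$ on cochains.
\end{itemize}
Explicit descriptions of this algebra have mostly concerned actions that can be deformed to the identity.
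\begin{itemize}
\item Lens spaces are treated in \cite{LUX} by means of a circle action.
\item Asao \cite{As1} proved the splitting theorem recalled below for finite subgroups of path connected groups.
\item For homotopically trivial actions, Asao \cite{As2} later described the product as a twist of the ordinary loop product by a degree two cohomology class of $G$, and showed that the twist can be nontrivial.
\end{itemize}
The cup product on $H^*(L[M/G])$, a different structure, is studied by Kuribayashi \cite{Ku}.

Our aim is to find out exactly when the splitting holds, and what the algebra depends on when it fails. We first recall the result to be improved. A path connected group $\mathcal G$ acting on $M$ gives a pointwise action $\Phi$ of $\Omega\mathcal G$ on $LM$. One says that $\Phi_*$ is \emph{trivial} if every element of $\pi_0\Omega\mathcal G$ acts as the identity on $H_*(LM;k)$.

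\begin{known}[\cite{As1}]
Suppose that $G\subset\mathcal G$, that $|G|$ is invertible in the field $k$, and that $\Phi_*$ is trivial. Then the $k$-algebras $\HH_*(L[M/G];k)$ and $\HH_*(LM;k)\otimes Z(k[G])$ are isomorphic, where $Z(k[G])$ is the center of the group ring.
\end{known}

From now on $M$ is connected, $\tM$ is its universal cover, $R$ is a commutative ring and $k$ is a field, and \emph{$|G|$ is invertible in $R$ and in $k$}. We replace both $\mathcal G$ and the hypothesis on $\Phi_*$ by the following condition.
\begin{itemize}
\item[$(\mathrm T_R)$] The action of $G$ lifts to an action on $\tM$ which commutes with the deck transformations and is trivial on $H_*(\tM;R)$.
\end{itemize}
For simply connected $M$ it just says that $G$ acts trivially on $H_*(M;R)$. Our main results are the following three theorems, which are Theorems \ref{split}, \ref{converse} and \ref{rigid} below.

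\begin{intt}\label{A}
If $(\mathrm T_R)$ holds, there is an isomorphism of BV-algebras
\[
\HH_*(L[M/G];R)\cong\HH_*(LM;R)\otimes Z(R[G]),
\]
where the BV operator on the right is $\Delta\otimes1$.
\end{intt}

\begin{intt}\label{B}
Suppose that $\pi_1M$ has no nontrivial finite normal subgroup. If $\HH_*(L[M/G];k)$ and $\HH_*(LM;k)\otimes Z(k[G])$ are isomorphic as graded algebras, then $(\mathrm T_k)$ holds.
\end{intt}

\begin{intt}\label{C}
Let $M$ and $M'$ be simply connected closed oriented manifolds with orientation preserving actions of $G$. If a continuous map $M\to M'$, not assumed to be equivariant, induces an isomorphism of $k[G]$-modules $H_*(M;k)\cong H_*(M';k)$, then
\[
\HH_*(L[M/G];k)\cong\HH_*(L[M'/G];k)
\]
as BV-algebras.
\end{intt}

Theorems \ref{A} and \ref{B}, and Theorem \ref{C} for the identity map, give the following.

\begin{cor}
Let $M$ be simply connected. Two actions of $G$ which agree on $H_*(M;k)$ have isomorphic loop homology BV-algebras over $k$. The algebra $\HH_*(L[M/G];k)$ is isomorphic to $\HH_*(LM;k)\otimes Z(k[G])$ if and only if $G$ acts trivially on $H_*(M;k)$.
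\end{cor}

The hypotheses of Asao's theorem imply $(\mathrm T_k)$, by Proposition \ref{connected}. Thus Theorem \ref{A} contains that theorem, and shows that the assumption on $\Phi_*$ can be dropped when $M$ is simply connected. It also applies to actions in which no element $g\ne1$ is homotopic to the identity (Example \ref{exotic}). Theorem \ref{C} requires no triviality of the action at all. We do not treat characteristics dividing $|G|$.

The method is to map $M\times EG$ equivariantly to a space with the same homology, in general not a manifold, and to transport the product there. Several ingredients come from earlier work. Proposition \ref{cone} is a variant of Quillen's plus construction. Proposition \ref{average} uses Cooke's obstruction theory \cite{Co}, and its rational case is close to known results on equivariant formality \cite{Pa}. Proposition \ref{unique} is the uniqueness of shriek maps due to F\'elix and Thomas \cite{FT}; the homotopy invariance of the loop product goes back to \cite{CKS}. Proposition \ref{inter} uses the intersection morphism of \cite{CS}, whose kernel was shown to be nilpotent for simply connected manifolds in \cite{FTV}. Twisted and ordinary loop spaces of completed classifying spaces are compared in \cite{GL}.

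Section 2 recalls the products and fixes notation. Section 3 contains the propositions on which the theorems rest, and Section 4 deduces the theorems. Section 5 gives applications and examples.

\section{Preliminaries for string topology}
Spaces are compactly generated and groups act on the right. The action of $G$ on $M$ is smooth and orientation preserving, but need not be effective. Homology has coefficients in $R$ unless stated otherwise.

\subsection*{Loop product}
Let $\iota:M\to M\times M$ be the diagonal, $N$ a tubular neighborhood of it, and $\omega$ the Thom class. For a fibration $W$, let $W_S$ be the part lying over a subset $S$ of the base. If the base is a square, let $W_\iota$ be the part over the diagonal. A fibration $W\to M\times M$ has a Gysin map
\begin{equation}\label{gysin}
\iota_!:H_*(W)\to H_*(W,W\setminus W_\iota)\cong H_*(W_N,W_N\setminus W_\iota)
\xrightarrow{\cap\omega}H_{*-n}(W_N)\cong H_{*-n}(W_\iota).
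\end{equation}
It is the Pontrjagin--Thom map followed by the Thom isomorphism, and it is natural for maps over $M\times M$. Gysin maps of other cooriented submanifolds are defined in the same way. They are compatible with composition and with restriction to open subsets of the base.

The loop product is $\kappa_*\iota_!(x\times y)$, where $W=LM\times LM$ and $\kappa(\sigma,\sigma')=\sigma*\sigma'$ is concatenation \cite{CS,CJ}. We suppress the customary sign, which depends only on $n$ and the degrees.

\subsection*{Orbifold loop product}
For a $G$-space $Y$ put $Y_G=Y\times_GEG$ and
\[
P_gY=\{\sigma:[0,1]\to Y\mid\sigma(1)=\sigma(0)g\},\qquad P_GY=\coprod_{g\in G}P_gY .
\]
An element $h\in G$ maps $P_gY$ to $P_{h^{-1}gh}Y$. By path lifting, $P_G(Y\times EG)\to L(Y_G)$ is a regular $G$-covering. Since each $P_gEG$ is contractible, the transfer gives a natural isomorphism
\begin{equation}\label{transfer}
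\mu:H_*(L(Y_G))\xrightarrow{\ \cong\ }H_*(P_GY)^G .
\end{equation}
The fibrations $ev_1\times ev_0:P_gM\times P_hM\to M\times M$ and concatenation define
\[
x\bullet y=\kappa_*\iota_!(x\times y)\in H_*(P_{gh}M).
\]
This makes $A_*=H_{*+n}(P_GM)$ an associative algebra on which $G$ acts by automorphisms \cite{LUX}. Its unit is the class $[M]$ of constant loops.

The orbifold loop product of \cite{LUX} is $x\circ y=p_*(\mu x\bullet\mu y)$, where $p$ is the covering projection. As $\mu p_*$ is multiplication by $|G|$ on invariants, $|G|\mu$ is an isomorphism of algebras
\begin{equation}\label{inv}
\HH_*(L[M/G])\cong A_*^G .
\end{equation}
For a free action this algebra is isomorphic to the Chas--Sullivan algebra of $M/G$. The operator $\Delta$ comes from the circle action on $L(M_G)$. By an isomorphism of BV-algebras we mean an isomorphism of graded algebras commuting with $\Delta$; the BV identity itself will not be used.

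\subsection*{Homology equivalences}
\begin{defn}
A map $a:X\to Y$ between connected spaces of CW homotopy type is an \emph{$R$-equivalence} if it induces isomorphisms on $\pi_1$ and on the $R$-homology of the universal covers.
\end{defn}

\begin{lem}\label{equiv}
Let $a:X\to Y$ be an $R$-equivalence. Then $\Omega a$ is a homology isomorphism, and so is $a^*W\to W$ for every fibration $W\to Y$.
\end{lem}
\begin{proof}
The homotopy fiber $F$ of $a$ is that of $\widetilde X\to\widetilde Y$. By the Serre spectral sequence, a lowest nonzero group $\widetilde H_j(F)$ would be isomorphic to $H_{j+1}(\widetilde Y,\widetilde X)=0$. So $F$ is acyclic with coefficients in $R$, hence in every $R$-module. The homotopy fibers of $a^*W\to W$ are copies of $F$, which gives the second claim. The fibration $\Omega\widetilde X\to\Omega\widetilde Y\to F$ is pulled back from the simply connected space $\widetilde X$, so its spectral sequence has constant coefficients and is concentrated in one column. This gives the first claim on one component, and the others are translates of it.
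\end{proof}

Let $a:M\to Y$ be an $R$-equivalence. Then so is $a\times a$. For a fibration $W\to Y\times Y$ put $W^a=(a\times a)^*W$ and define
\[
\iota^a_!:H_*(W)\cong H_*(W^a)\xrightarrow{\ \iota_!\ }H_{*-n}(W^a_\iota)\to H_{*-n}(W_\iota).
\]
If $Y$ is a $G$-space, the fibrations $ev_1\times ev_0:P_gY\times P_hY\to Y\times Y$ then give a product on $H_*(P_GY)$,
\[
x\bullet_ay=\kappa_*\iota^a_!(x\times y).
\]
The map $a$ need not be equivariant for this.

\subsection*{Completion}
Let $k$ be $\Q$ or $\F_p$, let $X$ be a simply connected finite complex, and let $\widehat X$ be its Bousfield--Kan $k$-completion, realized as a CW complex. We use these standard facts, the first three from \cite{BK}.
\begin{itemize}
\item[(a)] The completion is functorial and $X\to\widehat X$ is a $k$-equivalence.
\item[(b)] The space $\widehat X$ is \emph{local}: every $k$-homology isomorphism of CW complexes induces a weak equivalence on $\Map(-,\widehat X)$.
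\item[(c)] For $k=\F_p$, the space $\widehat X$ is the homotopy limit of a functorial tower $\{X_s\}_{s\ge0}$ of simply connected spaces whose homotopy groups are finite $p$-groups. Such spaces are local. The map $\widehat X\to X_0$ is injective on $k$-homology.
\item[(d)] For $k=\Q$, the homotopy classes of self-equivalences of $\widehat X$ which are the identity on rational homology form the rational points of a unipotent algebraic group (\cite[Theorem 6.1]{Su}; see also \cite{BZ}).
\end{itemize}
In (a) the map is really defined on $|\mathrm{Sing}\,X|$. Since $M\times EG$ is a free $G$-CW complex, for simply connected $M$ it is represented by a $G$-map $M\times EG\to\widehat M$.

\section{Propositions for the proofs of the theorems}
Fix $e_0\in EG$. For a map $f:M\times EG\to Y$ we write $f_0=f(-,e_0)$. The first proposition transports the product along such a map.

\begin{prp}\label{transport}
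Let $f:M\times EG\to Y$ be a $G$-map such that $f_0$ is an $R$-equivalence. Then $f$ induces a $G$-equivariant isomorphism $\phi:H_*(P_GM)\to H_*(P_GY)$ with
\[
\phi(x\bullet y)=\phi(x)\bullet_{f_0}\phi(y).
\]
The isomorphism $H_*(L(M_G))\cong H_*(L(Y_G))$ obtained from $\phi$ and \eqref{transfer} commutes with $\Delta$.
\end{prp}
\begin{proof}
For $\theta\in P_gEG$ define $\phi_\theta:P_gM\to P_gY$ by $\phi_\theta(\sigma)(t)=f(\sigma(t),\theta(t))$. As $P_gEG$ is path connected, $\phi_{\theta*}$ depends only on $g$. Let $\phi$ be the sum of these maps over $g$. It is equivariant because $\phi_\theta(\sigma)h=\phi_{\theta h}(\sigma h)$. On invariants it is induced by the loop of the map $M_G\to Y_G$, $[x,e]\mapsto[f(x,e),e]$, and this loop map is $S^1$-equivariant. So it commutes with $\Delta$.

Choose $\theta$ with $\theta(0)=e_0$. Then $\phi_\theta$ factors as
\[
P_gM\xrightarrow{(ev_0,\phi_\theta)}f_0^*P_gY\longrightarrow P_gY .
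\]
The first arrow is a map of fibrations over $M$. On the fiber over $x$ it is homotopic to $\sigma\mapsto(f_0\circ\sigma)*f(xg,\theta)$, which is equivalent to $\Omega f_0$. By Lemma \ref{equiv} and the Serre spectral sequence, both arrows are homology isomorphisms.

For the product, choose $\alpha\in P_gEG$ and $\beta\in P_hEG$ with $\alpha(1)=\beta(0)=e_0$. Then $\alpha*\beta\in P_{gh}EG$. The map
\[
P_gM\times P_hM\to(P_gY\times P_hY)^{f_0},\qquad
(\sigma,\sigma')\mapsto(\sigma(1),\sigma'(0),\phi_\alpha\sigma,\phi_\beta\sigma')
\]
lies over $M\times M$, so it commutes with $\iota_!$. Over the diagonal we have $\phi_\alpha\sigma*\phi_\beta\sigma'=\phi_{\alpha*\beta}(\sigma*\sigma')$. These two facts give the formula.
\end{proof}

The next two propositions produce maps $f$. Let $\pi=\pi_1M$ be the deck group, and let $\Gamma$ be the group of pairs consisting of an element of $G$ and a lift of its action to $\tM$. Then $\Gamma$ is the deck group of the universal cover $\tM\times EG\to M_G$, and
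\[
1\to\pi\to\Gamma\to G\to1
\]
is exact. Two normal subgroups with trivial intersection commute. Hence $(\mathrm T_R)$ holds if and only if $\Gamma$ has a normal subgroup $K$ which maps isomorphically onto $G$ and acts trivially on $H_*(\tM;R)$.

\begin{prp}\label{cone}
If $(\mathrm T_R)$ holds, there are a space $Y$ with trivial $G$-action and a $G$-map $f:M\times EG\to Y$ such that $f_0$ is an $R$-equivalence.
\end{prp}
\begin{proof}
Let $K$ be as above, and let $C$ be a wedge of Moore spaces $S^1\cup_{|G|}e^2$, one for each element of $K$. Then $\widetilde H_*(C;R)=0$. The order of each element of $K$ divides $|G|$, so there is a map $c:C\to M_G$ whose circles represent the elements of $K$. Let $Y$ be the mapping cone of $c$, and let $f$ be the composite $M\times EG\to M_G\subset Y$.

By van Kampen's theorem $\pi_1Y=\Gamma/K$, so $f_0$ is an isomorphism on $\pi_1$. The universal cover $\widetilde Y$ is obtained from $(\tM\times EG)/K$ by attaching cones along the lifts of $c$, and this does not change $R$-homology. By the transfer, $H_*((\tM\times EG)/K)$ is the module of coinvariants $H_*(\tM)_K=H_*(\tM)$. Hence $\tM\to\widetilde Y$ is a homology isomorphism.
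\end{proof}

\begin{prp}\label{average}
Let $k$ be a prime field, let $M$ and $M'$ be simply connected, and put $Y=\widehat{M'}$. Suppose that $a:M\to Y$ induces a $G$-equivariant isomorphism on $k$-homology. Then there is a $G$-map $f:M\times EG\to Y$ with $f_{0*}=a_*$ on $k$-homology.
\end{prp}

The homotopy class of $a$ need not be equivariant, so we first correct it. The group $G$ acts on $\Map(M,Y)$ by $(b\cdot g)(x)=b(xg^{-1})g$. It preserves the set $\mathcal C\subset[M,Y]$ of classes which induce $a_*$.

\begin{lem}\label{fixed}
The group $G$ has a fixed point in $\mathcal C$.
\end{lem}
\begin{proof}
By (a) and (b), $[M,Y]=[\widehat M,Y]$, and the elements of $\mathcal C$ are homotopy equivalences $\widehat M\to Y$. Let $U$ be the group of homotopy classes of self-equivalences of $\widehat M$ which are the identity on $k$-homology. It acts simply transitively on $\mathcal C$ by precomposition. Also $G$ acts on $U$ by conjugation, and $(b\circ u)\cdot g=(b\cdot g)\circ(u\cdot g)$.

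Suppose that $k=\Q$. By (d), the upper central series $1=U_0\subset\dots\subset U_r=U$ has rational vector spaces as quotients, and it is $G$-invariant. The set $\mathcal C/U_r$ is a point. The preimage in $\mathcal C/U_{j-1}$ of a fixed point of $\mathcal C/U_j$ is an affine space over $U_j/U_{j-1}$ on which $G$ acts affinely. The barycenter of an orbit is a fixed point in it. Descending induction gives a fixed point in $\mathcal C$.

Suppose that $k=\F_p$, and let $\{Y_s\}$ be the tower in (c). The sets $[M,Y_s]$ and the fundamental groups of $\Map(M,Y_s)$ are finite, so $[M,Y]=\varprojlim[M,Y_s]$ by the Milnor sequence. Let $\mathcal C_s$ be the image of $\mathcal C$ in $[M,Y_s]$. By (c), membership of $\mathcal C$ is determined by the image in $[M,Y_0]$. Hence $\mathcal C=\varprojlim\mathcal C_s$. An inverse limit of nonempty finite sets is nonempty, so it suffices to find a fixed point in each $\mathcal C_s$.

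We claim that $U$ acts on $[M,Y_s]=[\widehat M,Y_s]$ through a $p$-group. We may replace $Y_s$ by its $n$-th Postnikov section. That space is built from a point by finitely many principal fibrations $Z'\to Z$ with fibers $K(\Z/p,j)$. Suppose that $v\in U$ acts trivially on $[\widehat M,Z]$, and let $z\in[\widehat M,Z']$. Then $v^*z=\xi\cdot z$ for some $\xi\in H^j(\widehat M;\F_p)$. Since $v^*\xi=\xi$, we get $(v^p)^*z=(p\xi)\cdot z=z$. Induction up the tower shows that every element of $U$ acts with $p$-power order, which proves the claim.

Glauberman's lemma \cite[Lemma 3.24]{Is} states the following. If $G$ acts on a finite $p$-group $P$ with $p\nmid|G|$, and both groups act compatibly on a nonempty set on which $P$ is transitive, then $G$ has a fixed point in that set. We apply it to $\mathcal C_s$ and the image of $U$ in the permutations of $[M,Y_s]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{average}]
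Let $\mathcal M\subset\Map(M,Y)$ be the path component given by Lemma \ref{fixed}. It is $G$-invariant. By (b) it is weakly equivalent to the identity component of the monoid $\Map(Y,Y)$, so it is a simple space.

For $i\geq1$, a self-map of $S^i$ of degree $|G|$ gives a $k$-homology isomorphism of $S^i\times M$, and hence a bijection of $[S^i\times M,Y]$ by (b). Therefore multiplication by $|G|$ is bijective on $\pi_i\mathcal M=[S^i,\mathcal M]$, and $H^{i+1}(G;\pi_i\mathcal M)=0$. These groups contain the obstructions to a section of $\mathcal M\times_GEG\to BG$, so a section exists. It is a $G$-map $EG\to\mathcal M$, whose adjoint is the required $f$.
\end{proof}

To compare two manifolds we must know how $\iota^a_!$ depends on $a$. The argument is that of F\'elix and Thomas \cite{FT}, and we give it in the form needed here.

\begin{prp}\label{unique}
Let $a:M\to Y$ and $a':M'\to Y$ be $k$-equivalences, where $M$ and $M'$ are simply connected. There is $\lambda\in k^\times$ such that $\iota_!^{a'}=\lambda\,\iota_!^a$ for every fibration $W\to Y\times Y$ with $H_*(W;k)$ of finite type.
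\end{prp}
\begin{proof}
Both manifolds have dimension $n$, the top degree of $H_*(Y;k)$. Fix a cocycle representing $\omega$. The transpose of $\iota_!^a$ is induced by the zigzag of cochain complexes
\begin{align*}
C^*(W_\iota)\to C^*(W^a_\iota)&\xleftarrow{\simeq}C^*(W^a_N)\xrightarrow{\cup\omega}C^{*+n}(W^a_N,W^a_N\setminus W^a_\iota)\\
&\xleftarrow{\simeq}C^{*+n}(W^a,W^a\setminus W^a_\iota)\to C^{*+n}(W^a)\xleftarrow{\simeq}C^{*+n}(W).
\end{align*}
It consists of maps of left $C^*(W)$-modules and is natural in $W$. For $W=Y\times Y$ it defines
\[
\delta^a\in\operatorname{Ext}^n_B(C^*(Y),B),\qquad B=C^*(Y\times Y).
\]
Since $Y\times Y$ is simply connected, the Eilenberg--Moore theorem says that the natural map $C^*(W)\otimes^L_BC^*(Y)\to C^*(W_\iota)$ is a quasi-isomorphism. This map does not involve $a$. By naturality, it identifies the zigzag for $W$ with $1\otimes^L\delta^a$.

It remains to compare $\delta^a$ with $\delta^{a'}$. Poincar\'e duality gives a quasi-isomorphism of left $B$-modules from $B$ to $\operatorname{Hom}_k(B,k)$, shifted by $2n$. Hence
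\[
\operatorname{Ext}^n_B(C^*(Y),B)\cong\operatorname{Hom}_k(H^n(Y),k)\cong k .
\]
The class $\delta^a$ is nonzero because $\iota_![M\times M]=\pm[M]$, and the same holds for $\delta^{a'}$. So $\delta^{a'}=\lambda\delta^a$ with $\lambda\ne0$.
\end{proof}

The last proposition is needed for the converse. We use coefficients in $k$ and put $E=P_GM$, fibered over $M$ by $ev_0$. Fix $x_0\in M$ and a lift $\tilde x_0\in\tM$. Lifting paths at $\tilde x_0$ identifies $\pi_0(E_{x_0})$ with $\Gamma$. The Gysin map of $\{x_0\}\subset M$ is then a map
\[
\epsilon:A_0=H_n(E)\to H_0(E_{x_0})=k[\Gamma].
\]

\begin{prp}\label{inter}
The map $\epsilon$ has the following properties.
\begin{itemize}
\item[(i)] It is a ring homomorphism, and every element of its kernel is nilpotent.
\item[(ii)] It maps $A_0^G$ into the center of $k[\Gamma]$.
\item[(iii)] If $\gamma\in\Gamma$ is in the support of some $\epsilon(x)$, then $\gamma$ acts trivially on $H_*(\tM;k)$.
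\end{itemize}
\end{prp}
\begin{proof}
(i) Extend $\sigma\in P_gM$ to $\mathbb R$ by $\sigma(t+1)=\sigma(t)g$. Translation is a flow on $P_gM$ whose time one map is the action of $g$. So $g$ acts trivially on $H_*(P_gM)$. We may therefore compute $\bullet$ with the Gysin map for $ev_0\times ev_0$, followed by $(\sigma,\sigma')\mapsto(\sigma g^{-1})*\sigma'$. Flowing for time $1/2$ in $P_{gh}M$ replaces the latter map by
\[
\nu:E\times_ME\to E,\qquad\nu(\sigma,\sigma')=\sigma'*(\sigma h)\quad(\sigma\in P_gM,\ \sigma'\in P_hM).
\]
This is a map over $M$, and on $\pi_0(E_{x_0})$ it induces the multiplication of $\Gamma$. The Gysin map of $(x_0,x_0)\in M\times M$ is the composite of those of the diagonal and of $x_0\in M$. Hence $\epsilon$ is multiplicative, and clearly $\epsilon[M]=1$.

For a closed coordinate ball $D\subset M$, the group $H_n(E,E_{M\setminus D})$ is $H_0$ of the fiber over any point of $D$. Since $M$ is connected, an element $x\in\ker\epsilon$ maps to zero in this group for every $D$, and so comes from $E_{M\setminus D}$. If $V,V'\subset M$ are open, the description by $\nu$ shows that the product of classes coming from $E_V$ and $E_{V'}$ comes from $E_{V\cap V'}$. If $r$ balls cover $M$, it follows that $x^r=0$.

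(ii) Write $\epsilon(x)=\sum_\gamma c_\gamma(x)\gamma$, and let $\pi_\gamma$ be the centralizer of $\gamma$ in $\pi$. The component of $E$ corresponding to $\gamma$ is $Q=P_\gamma\tM/\pi_\gamma$. It fibers with connected fibers over the covering $M_\gamma=\tM/\pi_\gamma$ of $M$. Let $x_Q$ be the part of $x$ in $H_n(Q)$. Then $c_\gamma(x)$ is the local degree of $ev_{0*}x_Q\in H_n(M_\gamma)$ at the image of $\tilde x_0$. Thus $c_\gamma(x)=0$ if $M_\gamma$ is not compact, and otherwise
\begin{equation}\label{degree}
ev_{0*}x_Q=c_\gamma(x)[M_\gamma].
\end{equation}
An element $\delta\in\Gamma$ over $h\in G$ gives an orientation preserving diffeomorphism $M_\gamma\to M_{\delta^{-1}\gamma\delta}$, covered by the action of $h$ on $E$. So $c_{\delta^{-1}\gamma\delta}(xh)=c_\gamma(x)$, which proves (ii).

(iii) Suppose that $c_\gamma(x)\ne0$, so that $M_\gamma$ is closed. By Poincar\'e duality, every class in $H_*(\tM)=H_*(M_\gamma;k[\pi_\gamma])$ has the form $\xi\cap[M_\gamma]$ with $\xi\in H^*(M_\gamma;k[\pi_\gamma])$. By \eqref{degree},
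\[
\xi\cap[M_\gamma]=c_\gamma(x)^{-1}\,ev_{0*}(ev_0^*\xi\cap x_Q).
\]
Hence $ev_{0*}:H_*(P_\gamma\tM)=H_*(Q;k[\pi_\gamma])\to H_*(\tM)$ is surjective. On $P_\gamma\tM$ the map $ev_0$ is homotopic to $ev_1$, which is $ev_0$ followed by $\gamma$. So $\gamma$ acts as the identity on $H_*(\tM)$.
\end{proof}

\section{Main theorems}
We begin with the splitting, which we prove by comparing the given action with the trivial one.

\begin{thm}\label{split}
If $(\mathrm T_R)$ holds, then $\HH_*(L[M/G];R)\cong\HH_*(LM;R)\otimes Z(R[G])$ as BV-algebras.
\end{thm}
\begin{proof}
Take $f:M\times EG\to Y$ from Proposition \ref{cone}. Let $M^{\mathrm{tr}}$ be $M$ with the trivial action. Since $G$ acts trivially on $Y$, the formula $f'(x,e)=f_0(x)$ defines a $G$-map $f':M^{\mathrm{tr}}\times EG\to Y$, and $f'_0=f_0$. By Proposition \ref{transport}, $f$ and $f'$ give equivariant isomorphisms $\phi$ and $\phi'$ onto $H_*(P_GY)$, both taking $\bullet$ to $\bullet_{f_0}$. So
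\[
\phi'^{-1}\phi:A_*\longrightarrow H_{*+n}(P_GM^{\mathrm{tr}})=\HH_*(LM)\otimes R[G]
\]
is an equivariant isomorphism of algebras, where $G$ acts on the target by conjugation on $R[G]$. Taking invariants and using \eqref{inv} gives the isomorphism of algebras.

By Proposition \ref{transport} it also identifies $\Delta$ with the rotation operator of $L(M^{\mathrm{tr}}_G)=LM\times LBG$. That operator is $\Delta\otimes1$, because $H_*(LBG;R)$ is concentrated in degree zero.
\end{proof}

For the converse we use a theorem of Burns \cite{Bu} (see also \cite[Chapter 4]{Pas}): the support of a central idempotent in the group algebra of any group over a field generates a finite subgroup.

\begin{thm}\label{converse}
Suppose that $\pi_1M$ has no nontrivial finite normal subgroup, and that $\HH_*(L[M/G];k)\cong\HH_*(LM;k)\otimes Z(k[G])$ as graded algebras. Then $(\mathrm T_k)$ holds.
\end{thm}
\begin{proof}
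Extending scalars, we may assume that $k$ is algebraically closed. Then $Z(k[G])\cong k^c$, where $c$ is the number of conjugacy classes of $G$. By the assumption and \eqref{inv}, $A_0^G$ contains nonzero orthogonal idempotents $z_1,\dots,z_c$. By Proposition \ref{inter} (i) and (ii), the $\epsilon(z_i)$ are nonzero orthogonal central idempotents of $k[\Gamma]$. In particular they are linearly independent.

The support of each $\epsilon(z_i)$ is invariant under conjugation, so by Burns' theorem it generates a finite normal subgroup. The product $K$ of these subgroups is again finite and normal. It acts trivially on $H_*(\tM;k)$ by Proposition \ref{inter} (iii).

The group $K\cap\pi$ is finite and normal in $\pi$, hence trivial. So $K$ maps isomorphically onto a normal subgroup $G_0$ of $G$. The central elements of $k[\Gamma]$ supported in $K$ form a space whose dimension is the number of conjugacy classes of $G$ contained in $G_0$. This number is at least $c$. Therefore $G_0=G$, and $(\mathrm T_k)$ holds.
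\end{proof}

Finally we prove Theorem \ref{C} in a slightly stronger form. It gives Theorem \ref{C} on composing with $M'\to\widehat{M'}$.

\begin{thm}\label{rigid}
Let $M$ and $M'$ be simply connected, and let $\widehat{M'}$ be the completion at the prime field of $k$. If some map $M\to\widehat{M'}$ induces a $G$-equivariant isomorphism on $k$-homology, then $\HH_*(L[M/G];k)\cong\HH_*(L[M'/G];k)$ as BV-algebras.
\end{thm}
\begin{proof}
All structures are obtained from the prime field by extension of scalars, so we may assume that $k$ is a prime field. Put $Y=\widehat{M'}$. Let $f:M\times EG\to Y$ be given by Proposition \ref{average}, and let $f':M'\times EG\to Y$ be the completion map. Both $f_0$ and $f_0'$ are $k$-equivalences, so Proposition \ref{transport} gives isomorphisms $\phi$ and $\phi'$ onto $H_*(P_GY)$.

The homology of $P_gY$ is that of $P_gM$, and it has finite type because $M$ is simply connected and compact. By Proposition \ref{unique} there is a single $\lambda\in k^\times$ with $x\bullet_{f_0'}y=\lambda\,x\bullet_{f_0}y$ for all $x,y\in H_*(P_GY)$. Thus $\Theta=\phi'^{-1}\phi$ satisfies
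\[
\Theta x\bullet\Theta y=\lambda\,\Theta(x\bullet y),
\]
and $\lambda^{-1}\Theta$ is a $G$-equivariant isomorphism of algebras. On invariants it commutes with $\Delta$, since $\phi$ and $\phi'$ do. The theorem follows from \eqref{inv}.
\end{proof}

\section{Examples}
We first check that Theorem \ref{split} covers the situation of \cite{As1}. The lifting argument is classical \cite{CR}.

\begin{prp}\label{connected}
Let $G$ be a subgroup of a path connected topological group $\mathcal G$ acting continuously on $M$. If the orbit map $\pi_1\mathcal G\to\pi_1M$ is trivial, then $(\mathrm T_R)$ holds. The orbit map is trivial if $\Phi_*$ is trivial over some field, or if $\pi_1M$ has trivial center.
\end{prp}
\begin{proof}
A path in $\mathcal G$ from $1$ to $g$ gives a homotopy of $M$. It lifts to a homotopy of $\tM$ which starts at the identity and commutes with the deck transformations. Call its end $\tilde g$. For a loop in $\mathcal G$, the end is the deck transformation given by the orbit of the loop. So the image of the orbit map is central in $\pi_1M$.

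If this image is trivial, $\tilde g$ does not depend on the path. Pointwise multiplication of paths then shows that $g\mapsto\tilde g$ is a homomorphism. Each $\tilde g$ is homotopic to the identity, so $(\mathrm T_R)$ holds.

Finally, a loop in $\mathcal G$ sends the constant loop at $x_0$ to its own orbit loop. If it acts trivially on $H_0(LM;k)$, this orbit loop is null homotopic.
\end{proof}

\begin{exam}\label{exotic}
Let $G$ be any finite group, embedded in $SO(n+1)$ with $n\ge6$. Let $\Sigma$ be the boundary of a smooth regular neighborhood of $S^2\cup_2e^3$ in $\mathbb R^{n+1}$. It is a simply connected $\Z[1/2]$-homology sphere with $H_2(\Sigma;\Z)=\Z/2$. Let $M$ be the equivariant connected sum of $S^n$ with $|G|$ copies of $\Sigma$ along a free orbit.

Then $H_2(M;\Z)\cong\F_2[G]$, so no element $g\neq1$ is homotopic to the identity, and the hypotheses of \cite{As1,As2} fail. However, $G$ acts trivially on $H_*(M;R)$ for $R=\Z[1/(2|G|)]$. So Theorem \ref{split} applies to $M$. It also applies to the product of $M$ with any simply connected closed manifold carrying the trivial action.
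\end{exam}

\begin{exam}\label{lens}
Let $\Z_{ab}$ act freely and linearly on $S=S^{2j+1}$, where $j\geq1$, the integers $a,b$ are coprime, and $b$ is invertible in $R$. Theorem \ref{split} for $M=S/\Z_a$ and $G=\Z_b$ gives
\[
\HH_*(L(S/\Z_{ab});R)\cong\HH_*(L(S/\Z_a);R)\otimes R[\Z_b]
\]
as BV-algebras. In characteristic $p$, this reduces the computation for all lens spaces to those whose fundamental group is a $p$-group.
\end{exam}

\begin{exam}
The assumption on $\pi_1M$ in Theorem \ref{converse} cannot be omitted. Let $M=\mathbb RP^3$ and $G=\Z_2$, with $M/G=S^3/\Z_4$. Since $\Gamma=\Z_4$, the condition $(\mathrm T_{\mathbb C})$ fails. But Theorem \ref{split}, applied twice to $S^3$, gives
\[
\HH_*(L(M/G);\mathbb C)\cong\HH_*(LS^3;\mathbb C)\otimes\mathbb C^4\cong\HH_*(LM;\mathbb C)\otimes\mathbb C[G].
\]
\end{exam}

\begin{exam}
Let $M=SU(3)\times SU(3)$, and suppose that $k$ does not have characteristic $2$. The involutions
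\[
s(x,y)=(y,x),\qquad t(x,y)=(x,y^{-1})
\]
preserve the orientation. They are not conjugate even on $H^3(M;\Z)$. Consider the map $a(x,y)=(xy,xy^{-1})$. The ring $H^*(SU(3);k)$ is an exterior algebra on primitive classes $z$, and
\[
a^*(z\otimes1)=z\otimes1+1\otimes z,\qquad a^*(1\otimes z)=z\otimes1-1\otimes z .
\]
So $a^*$ is an isomorphism with $s^*a^*=a^*t^*$. By Theorem \ref{C}, the orbifolds $[M/\langle s\rangle]$ and $[M/\langle t\rangle]$ have isomorphic loop homology BV-algebras. By Theorem \ref{converse}, this algebra is not $\HH_*(LM;k)\otimes k[\Z_2]$.
\end{exam}

\begin{exam}
Let $M$ and $M'$ be simply connected and formal, for instance simply connected compact K\"ahler manifolds \cite{DGMS}. Every isomorphism of their rational cohomology algebras is induced by a map $M\to\widehat{M'}$. By Theorem \ref{rigid}, the BV-algebra $\HH_*(L[M/G];\Q)$ of such a manifold is therefore determined by the algebra $H^*(M;\Q)$ with its action of $G$.
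\end{exam}

\end{document}
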